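\documentclass[10pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\htop}{h_{\mathrm{top}}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\length}{length}

\title{Every compact family of surface diffeomorphisms has\\ the periodic approximation property for entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

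\begin{document}
\maketitle

\begin{abstract}
We prove that almost every realization of a stationary ergodic sequence of smooth surface diffeomorphisms has a nonlacunary sequence of times at which it can be closed up into a periodic sequence with asymptotically the same entropy. This gives a Berger--Wang formula for topological entropy. For independent maps, the entropy of the $n$-th composition obeys the weak law of large numbers, with no assumption of invariant area, expansion or irreducibility. In contrast with products of matrices, the strong law can fail.

We also show that periodic approximation of Lyapunov exponents fails for cocycles of diffeomorphisms of every closed surface. This answers a question of Hurtado.
\end{abstract}

\section{Introduction}

When maps are composed in an arbitrary or random order, one would like to recover the growth rates of the composition from periodic orders alone, since these reduce to the iteration of a single map.

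For matrices this is well understood. Berger and Wang \cite{BW} showed that the largest growth rate of products from a bounded set is the supremum of the normalized spectral radii of finite products, and Bochi \cite{Bo} gave a uniform version. Kalinin \cite{Kal} approximated the Lyapunov exponents of H\"older cocycles by those of periodic orbits. Along a stationary ergodic sequence, the upper growth rate of the spectral radius is the top Lyapunov exponent \cite{AB,Mo}. For independent matrices with a second moment, Aoun and Sert \cite{AS} proved that this growth rate is an almost sure limit. There are analogous laws for stretch factors of random mapping classes \cite{DH}.

Much less is known for diffeomorphisms. For the circle and for area-preserving maps of surfaces, a nonzero exponent forces a hyperbolic periodic orbit \cite{KP,HKR}. Hurtado \cite{Hu} showed that periodic approximation of exponents fails in dimension four, and asked whether it holds for cocycles of surface diffeomorphisms.

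We show below that the answer is negative. The obstruction, however, carries no entropy. Our main results say that on surfaces the linear theory survives when the logarithm of the spectral radius is replaced by topological entropy, with the exception of the strong law of large numbers.

Let $S$ be a closed surface, let $\FF$ be a compact subset of $\Diff^r(S)$, and let $\sigma$ be the shift on $\Omega=\FF^{\ZZ}$. For $\omega\in\Omega$ put $f^n_\omega=\omega_{n-1}\circ\dots\circ\omega_0$. Similarly, $f_w$ denotes the composition along a nonempty finite word $w$ of length $|w|$. Each $\omega$ has a topological entropy $h(\omega)$ as a nonautonomous system \cite{KS}. If $\PP$ is an ergodic $\sigma$-invariant probability, then $h(\omega)$ is almost surely a constant $h(\PP)$. The \emph{joint entropy} $\hat h(\FF)$ is the entropy of the worst possible order of composition. These notions are recalled in Section~\ref{s.prelim}. An increasing sequence of integers is \emph{nonlacunary} if $n_{k+1}/n_k\to1$.

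\begin{maintheorem}\label{t.main}
Let $\FF\subset\Diff^r(S)$ be compact, with $1<r\le\infty$.
\begin{enumerate}
\item[(a)] If $\PP$ is ergodic, then for $\PP$-almost every $\omega$ there is a nonlacunary sequence $(n_k)$ such that
\[
\liminf_{k\to\infty}\frac1{n_k}\htop(f^{n_k}_\omega)\ge h(\PP).
\]
If $r=\infty$, then moreover
$\displaystyle\lim_{k\to\infty}\frac1{n_k}\htop(f^{n_k}_\omega)=\limsup_{n\to\infty}\frac1n\htop(f^n_\omega)=h(\PP)$.
\item[(b)] $\displaystyle\hat h(\FF)=\sup_w\frac{\htop(f_w)}{|w|}$.
\end{enumerate}
\end{maintheorem}

Part (b) is the Berger--Wang formula for entropy. It has the following consequences.

\begin{corollary}\label{c.cont}
Let $\cK\subset\Diff^\infty(S)$ be compact. Then $\hat h$ is continuous on the space of nonempty compact subsets of $\cK$, with the Hausdorff topology. For every $\epsilon>0$ there is $N$ such that each of these subsets $\FF$ has a word $w$ with $|w|\le N$ and $\htop(f_w)/|w|>\hat h(\FF)-\epsilon$.
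\end{corollary}

\begin{corollary}\label{c.group}
Suppose that all elements of a finitely generated subgroup or subsemigroup of $\Diff^\infty(S)$ have zero entropy. Then for every smooth arc $\gamma$ and every $\epsilon>0$ there is $C$ such that $\length(f_w\circ\gamma)\le Ce^{\epsilon|w|}$ for all words $w$ in the generators.
\end{corollary}

In Theorem~\ref{t.main}(a) a positive proportion of the times may have to be discarded (Remark~\ref{r.ergodic}). This does not happen for independent maps.

\begin{maintheorem}\label{t.lln}
Let $\nu$ be any compactly supported probability on $\Diff^\infty(S)$, and let $\PP=\nu^{\ZZ}$. Then
\[
\frac1n\htop(f^n_\omega)\longrightarrow h(\PP)\qquad\text{in }L^1(\PP).
\]
For almost every $\omega$, the convergence also holds along a set of integers of density one.
\end{maintheorem}

One might expect almost sure convergence along all integers, as in \cite{AS}. This is false.

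\begin{maintheorem}\label{t.strong}
For every closed surface $S$ there is a probability $\nu$, supported on two $C^\infty$ diffeomorphisms of $S$, such that $\PP=\nu^\ZZ$ satisfies $h(\PP)>0$ and, almost surely,
\[
\liminf_{n\to\infty}\frac1n\htop(f^n_\omega)\le\frac12\,h(\PP).
\]
\end{maintheorem}

Finally, we answer the question in \cite[Section 3.2]{Hu}.

\begin{maintheorem}\label{t.exp}
On every closed surface there are $C^\infty$ diffeomorphisms $f_0,f_1$ whose skew product over the full $2$-shift has the following properties. Some ergodic invariant measure has a positive fibre Lyapunov exponent, and every invariant measure lying over a periodic orbit of the shift has only zero fibre exponents. On the sphere and on the torus, one can arrange that every $f_w$ is smoothly conjugate to an isometry.
\end{maintheorem}

The last example is a short adaptation of Hurtado's construction. It uses only positive words. We do not settle the variant in which all elements of the \emph{group} generated by the maps must have zero exponents, which is the variant relevant to the Burnside problem. We also note that Theorem~\ref{t.main} is false in dimension three (Remark~\ref{r.dim3}).

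Let us describe the main idea. Katok's closing lemma \cite{Ka} closes one orbit when that orbit returns to a Pesin block, and this is how hyperbolic periodic points are found in \cite{KP,HKR}. We need to close exponentially many orbits over one prescribed word, and in Theorem~\ref{t.lln} over nearly every word. We code a hyperbolic measure by a countable graph, using discretized Pesin charts in the spirit of Sarig \cite{Sa}. We then show that the graph has a fixed finite number of communicating classes, a fibred analogue of Pesin's spectral decomposition \cite{Pe}. Consequently it is enough that a countably valued function of $\omega$ \emph{alone} returns to its initial value. Such returns are nonlacunary. Closing orbits at a nonlacunary sequence of good times was used by Oliveira \cite{Ol} for expanding measures of a single map.

Dolgopyat, Fayad and Okunev \cite{DFO} study periodic iteration of random words of area-preserving maps that are expanding on average. We know of no earlier result on $\htop(f^n_\omega)$ for general families.

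\section{Preliminaries}\label{s.prelim}

In this section and the next, $M$ is a closed Riemannian manifold of dimension $d$, and $\FF\subset\Diff^r(M)$ is compact with $r>1$. In particular, the derivatives of the maps in $\FF$ are uniformly $\alpha$-H\"older for some $0<\alpha\le1$. The \emph{skew product} is the homeomorphism $T(\omega,x)=(\sigma\omega,\omega_0(x))$ of $\Omega\times M$.

\begin{definition}
Let $d^\omega_n(x,y)=\max_{0\le t<n}\dist(f^t_\omega x,f^t_\omega y)$, and let $B^\omega_n(x,\rho)$ be the corresponding open ball. Let $s_n(\omega,\rho)$ be the largest number of points at mutual $d^\omega_n$-distance at least $\rho$. We put
\[
h(\omega)=\lim_{\rho\to0}\limsup_{n\to\infty}\frac1n\log s_n(\omega,\rho),\qquad
\hat h(\FF)=\lim_{\rho\to0}\limsup_{n\to\infty}\frac1n\log\sup_\omega s_n(\omega,\rho).
\]
\end{definition}

If $\bar w$ is the periodic repetition of a word $w$, then $h(\bar w)=\htop(f_w)/|w|$.

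A \emph{lift} of an ergodic probability $\PP$ is an ergodic $T$-invariant probability $m$ projecting to $\PP$. Its conditional measures $m_\omega$ on $M$ satisfy $(\omega_0)_*m_\omega=m_{\sigma\omega}$. We write $h(m|\PP)$ for its fibre entropy, and call $m$ \emph{hyperbolic} if none of its fibre Lyapunov exponents vanishes. We use the following known results; see \cite{KL} for a survey.

\medskip\noindent
\textbf{(P1) Variational principles} \cite{LW,DS}. For ergodic $\PP$, the function $h(\omega)$ is almost surely equal to $h(\PP)=\sup h(m|\PP)$, the supremum being over all lifts. Moreover, $\hat h(\FF)$ is the supremum of $h(\PP)$ over ergodic $\PP$.

\medskip\noindent
\textbf{(P2) Ruelle's inequality} \cite{BB}. The entropy $h(m|\PP)$ is at most the sum of the positive fibre exponents. Applying this also to $T^{-1}$, we see that on a surface every lift of positive entropy has one positive and one negative exponent.

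\medskip\noindent
\textbf{(P3) The Brin--Katok formula} \cite{Zh}. For $m$-almost every $(\omega,x)$, the quantity
\[
e_\rho(\omega,x)=\liminf_{n\to\infty}-\frac1n\log m_\omega\big(B^\omega_n(x,\rho)\big)
\]
tends to $h(m|\PP)$ as $\rho\to0$. Since $\omega_0(B^\omega_{n+1}(x,\rho))\subset B^{\sigma\omega}_n(\omega_0x,\rho)$, we have $e_\rho\circ T\le e_\rho$. So each $e_\rho$ is constant almost everywhere.

\medskip\noindent
\textbf{(P4) The Oseledets--Pesin reduction} \cite[Section S.2]{KM}. Let $m$ be hyperbolic. Write $\RR^d=\RR^u\times\RR^s$ according to the signs of the exponents, and use the maximum of the two Euclidean norms. There are $\chi>0$, $K\ge1$ and measurable linear isomorphisms $C_z\colon\RR^d\to T_xM$, defined for almost every $z=(\omega,x)$, such that
\[
A_z=C_{Tz}^{-1}\,D_x\omega_0\,C_z=A^u_z\times A^s_z,\qquad
\|(A^u_z)^{-1}\|,\ \|A^s_z\|\le e^{-\chi},\qquad\|A_z\|\le K.
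\]
For every $\epsilon>0$ there is a measurable function $\ell(z)\ge\max\{1,\|C_z\|,\|C_z^{-1}\|\}$ with $|\log\ell\circ T-\log\ell|\le\epsilon$.

\medskip\noindent
\textbf{(P5) Yomdin's lemma} \cite{Yo,Gr,Bz,Bu}. Fix $k\ge1$ and $l\le d$. Call a $C^k$ map on $[0,1]^l$ \emph{small} if its derivatives of orders $1,\dots,k$ are bounded by $1$. There is $Y=Y(k,d)$ with the following property. If $\varphi\colon[0,1]^l\to\RR^d$ satisfies $\|D^k\varphi\|\le H$ with $H\ge1$, then the preimage of the unit ball is covered by the images of at most $YH^{l/k}$ small maps $\psi\colon[0,1]^l\to[0,1]^l$ such that $\varphi\circ\psi$ is small.

\medskip
We record the usual consequence of (P5), in the uniform form that we need.

\begin{lemma}\label{l.yomdin}
Let $\cK\subset\Diff^\infty(M)$ be compact and let $\epsilon>0$. There is $\rho>0$ with the following property. Let $b_n(\omega)$ be the least number of sets of $d^\omega_n$-diameter less than $\rho$ that cover $M$. Then for all $\omega\in\cK^\ZZ$, all $n\ge1$, all compact $\FF\subset\cK$ and all smooth arcs $\gamma$,
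\begin{gather}
\htop(f^n_\omega)\le\log b_n(\omega)+\epsilon n,\qquad
\hat h(\FF)\le\frac1n\log\max_{\FF^\ZZ}b_n+\epsilon,\label{e.upper}\\
\length(f^{n-1}_\omega\circ\gamma)\le C_\gamma\, e^{\epsilon n}\,b_n(\omega).\label{e.length}
\end{gather}
\end{lemma}

\begin{proof}
We claim that $\rho$ can be chosen so that, for every smooth $\gamma\colon[0,1]^l\to M$ with $l\le d$, each set $\gamma^{-1}(B^\omega_n(x,\rho))$ is covered by the images of at most $C_\gamma e^{\epsilon n}$ maps $\psi$ for which $f^t_\omega\circ\gamma\circ\psi$ is $1$-Lipschitz whenever $0\le t<n$.

Let $H\ge1$ bound $\|Df\|$ on $\cK$. Given $k$ and $N$, put $x_j=f^{jN}_\omega(x)$ and
\[
g_j(v)=\rho^{-1}\exp_{x_{j+1}}^{-1}\circ f^N_{\sigma^{jN}\omega}\circ\exp_{x_j}(\rho v).
\]
If $\rho$ is small in terms of $k$, $N$ and $\cK$, then on the ball of radius $1+\sqrt d$ we have $\|Dg_j\|\le2H^N$ and $\|D^sg_j\|\le1$ for $2\le s\le k$. Cut the cube into $C_\gamma$ subcubes and discard those whose images miss $B(x,\rho)$. For suitable $C_\gamma$, the affine parametrizations $\psi$ of the remaining ones make $\varphi_0=\rho^{-1}\exp_x^{-1}\circ\gamma\circ\psi$ small.

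If $\varphi_j$ is small and its image meets the unit ball, then $\|D^k(g_j\circ\varphi_j)\|\le cH^N$ with $c=c(k,d)\ge1$. So (P5) gives at most $Y(cH^N)^{d/k}$ small maps $\varphi_{j+1}=g_j\circ\varphi_j\circ\psi'$, which account for all parameters that stay within $\rho$ of $x_{j+1}$. We discard those that miss the unit ball, and repeat as long as $(j+1)N<n$. Choosing first $k$ and then $N$, we get $Y(cH^N)^{d/k}\le e^{\epsilon N}$. All reparametrizations are $1$-Lipschitz, so the Lipschitz constants at all times $t<n$ are at most $2\rho H^N$. This is at most $1$ for small $\rho$, and the claim follows.

The case $l=1$ gives \eqref{e.length}. Covering $M$ by finitely many images of $d$-cubes, we get $s_n(\omega,\rho')\le C(\rho')e^{\epsilon n}b_n(\omega)$ for every $\rho'>0$. Since $b_{n+n'}(\omega)\le b_n(\omega)b_{n'}(\sigma^n\omega)$, and $b_n(\omega)$ depends only on the first $n$ letters, \eqref{e.upper} follows.
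\end{proof}

Note that $b_n(\omega)\le s_n(\omega,\rho/3)$. Hence, for $C^\infty$ families and for \emph{every} $\omega$,
\begin{equation}\label{e.limsup}
\limsup_{n\to\infty}\frac1n\htop(f^n_\omega)\le h(\omega).
\end{equation}

\section{Positive Entropy and Closing Times}

We fix an ergodic probability $\PP$ and a hyperbolic lift $m$, and use the notation of (P4). Let $\BB(t)$ be the closed ball of radius $t$ in $\RR^u\times\RR^s$, and let $\BB=\BB(1)$. Put $\theta=e^{-\chi/2}$ and $\delta=(1-\theta)/2$.

\begin{definition}
A \emph{frame} is a pair $\xi=(x,C)$, where $C\colon\RR^d\to T_xM$ is a linear isomorphism. Its chart is $\Psi_\xi(v)=\exp_x(Cv)$. We write $\xi\xrightarrow{f}\xi'$ if $f\circ\Psi_\xi=\Psi_{\xi'}\circ(A+R)$ on $\BB$, where $A=A^u\times A^s$ is linear with $\|(A^u)^{-1}\|,\|A^s\|\le\theta$, and $R$ has supremum norm and Lipschitz constant at most $\delta$.
\end{definition}

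\begin{lemma}\label{l.shadow}
If $\xi_t\xrightarrow{g_t}\xi_{t+1}$ for all $t\in\ZZ$, then there are points $y_t\in\Psi_{\xi_t}(\BB)$ with $g_t(y_t)=y_{t+1}$.
\end{lemma}

\begin{proof}
Let $A_t+R_t$ be the map in the definition of the $t$-th arrow. Define $\Phi$ on $\BB^\ZZ$ by
\[
\Phi(v)^u_t=(A^u_t)^{-1}\big(v^u_{t+1}-R^u_t(v_t)\big),\qquad
\Phi(v)^s_{t+1}=A^s_tv^s_t+R^s_t(v_t).
\]
Since $\theta(1+\delta)\le\theta+\delta<1$, this is a contraction of $\BB^\ZZ$ into itself for the supremum distance. Its fixed point satisfies $(A_t+R_t)(v_t)=v_{t+1}$. Take $y_t=\Psi_{\xi_t}(v_t)$.
\end{proof}

\begin{lemma}\label{l.coding}
For every $\rho>0$ there is a measurable map $z\mapsto\xi(z)$, with values in a countable set $\Xi$ of frames, such that for almost every $z=(\omega,x)$,
\[
\xi(z)\xrightarrow{\omega_0}\xi(Tz)\qquad\text{and}\qquad\Psi_{\xi(z)}(\BB)\subset B(x,\rho).
\]
\end{lemma}

\begin{proof}
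Let $\beta=(2+\alpha)/\alpha$, and take $\ell$ from (P4) with $\epsilon=\chi/(2\beta)$. For a small $\kappa>0$ put $\tau(z)=\kappa\ell(z)^{-\beta}$ and $\zeta(z)=(x,\tau(z)C_z)$. Then $\|\tau(z)C_z\|\le\kappa$, and $\tau(z)/\tau(Tz)$ lies between $\theta$ and $\theta^{-1}$. The linear map $A'_z=\frac{\tau(z)}{\tau(Tz)}A_z$ therefore satisfies the bounds required of $A$ in the definition above, and $\|A'_z\|\le K'=K/\theta$.

The map $g=\exp_{\omega_0x}^{-1}\circ\,\omega_0\circ\exp_x$ satisfies $\|Dg(v)-Dg(0)\|\le H|v|^\alpha$ on a ball of uniform radius, with a uniform constant $H$. Hence $G_z=\Psi_{\zeta(Tz)}^{-1}\circ\omega_0\circ\Psi_{\zeta(z)}$ fixes $0$, and on $\BB(2)$ we have
\[
\|DG_z-A'_z\|\le\theta^{-1}\ell(Tz)\,\ell(z)\,H\big(2\tau(z)\ell(z)\big)^\alpha\le2e^{\chi}H\kappa^\alpha.
\]
Let $0<\eta<1/2$ and $N=2K'+2$. Choose $\kappa$ so that the right-hand side is at most $\eta$, so that $2\kappa<\rho$, and so that $(N+1)\kappa$ is less than the injectivity radius. Then $G_z(\BB(2))\subset\BB(N)$.

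Each frame $(x,C)$ with $\|C\|\le\kappa$ has a neighbourhood $U$ in the frame bundle such that, for all $\xi,\zeta\in U$, the map $\Psi_\xi^{-1}\circ\Psi_\zeta$ is defined on $\BB(N)$ and is $\eta$-close to the identity in the $C^1$ norm. Countably many such neighbourhoods $U_i$ cover all these frames. Choose $\xi_i\in U_i$, and let $\xi(z)=\xi_i$ for the first $i$ with $\zeta(z)\in U_i$. On $\BB$, the composition
\[
\big(\Psi_{\xi(Tz)}^{-1}\circ\Psi_{\zeta(Tz)}\big)\circ G_z\circ\big(\Psi_{\zeta(z)}^{-1}\circ\Psi_{\xi(z)}\big)
\]
is defined, and its $C^1$ distance to $A'_z$ is at most $\eta$ times a constant depending only on $K'$. For small $\eta$ this gives the first assertion. The second follows from $\Psi_{\xi(z)}(\BB)\subset\Psi_{\zeta(z)}(\BB(2))$.
\end{proof}

We now fix such a coding and attach a directed graph to almost every $\omega$. For $t\in\ZZ$ and $\xi\in\Xi$, let
\[
R(t,\xi)=\{x\in M:\ \xi(T^t(\omega,x))=\xi\}.
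\]
The \emph{vertices} are the pairs $(t,\xi)$ with $m_\omega(R(t,\xi))>0$. There is an \emph{edge} from $(t,\xi)$ to $(t+1,\xi')$ if $R(t,\xi)\cap R(t+1,\xi')$ has positive $m_\omega$-measure. In that case $\xi\xrightarrow{\omega_t}\xi'$, by Lemma~\ref{l.coding}. We write $v\rightsquigarrow v'$ if there is a directed path, possibly trivial, from $v$ to $v'$. The graph of $\sigma\omega$ is the translate of the graph of $\omega$.

Call $x$ \emph{regular} if Lemma~\ref{l.coding} holds along the whole orbit of $(\omega,x)$ and the sequence $v_t(x)=(t,\xi(T^t(\omega,x)))$ is a path in the graph. As $\Xi$ is countable, $m_\omega$-almost every point is regular, and we consider only regular points from now on. For a vertex $v$, put
\[
D_t(v)=\{x:\ v\rightsquigarrow v_t(x)\},\qquad U_t(v)=\{x:\ v_t(x)\rightsquigarrow v\}.
\]
The sets $D_t(v)$ increase as $t\to+\infty$ to a set $D(v)$. The sets $U_t(v)$ increase as $t\to-\infty$ to a set $U(v)$. Both $D(v)$ and $U(v)$ contain $R(v)$.

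\begin{lemma}\label{l.classes}
There is an integer $q\ge1$ such that, for almost every $\omega$, the following hold modulo $m_\omega$-null sets. We have $D(v)=U(v)$ for every vertex $v$, and these sets form a partition of $M$ into $q$ \emph{classes}, each of measure $1/q$.
\end{lemma}

\begin{proof}
If $v\rightsquigarrow v'$, then $D(v')\subset D(v)$ and $U(v)\subset U(v')$. So the positive measurable function $\phi(\omega,x)=m_\omega(D(v_0(x)))$ satisfies $\phi\circ T\le\phi$. By ergodicity it equals a constant $a>0$ almost everywhere. Since each $R(v)$ has positive measure, for almost every $\omega$ we get $m_\omega(D(v))=a$ for \emph{all} vertices $v$. In the same way, $m_\omega(U(v))$ is constant. Therefore
\begin{equation}\label{e.same}
v\rightsquigarrow v'\quad\Longrightarrow\quad D(v)=D(v')\ \text{ and }\ U(v)=U(v')\quad\text{modulo null sets.}
\end{equation}

If $x\in D(v)\cap D(v')$, then $v_t(x)$ can be reached from both $v$ and $v'$ for large $t$, so $D(v)=D(v')$ modulo null sets. The countably many sets $D(v)$ cover the regular points. Hence they form a partition into $q=1/a$ classes.

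Finally, $D(v)$ is the union of the sets $R(v')$ with $v\rightsquigarrow v'$. By \eqref{e.same}, each of them lies in $U(v')=U(v)$ modulo null sets. This gives $D(v)\subset U(v)$, and the reverse inclusion is symmetric.
\end{proof}

We say that the vertex $v$ \emph{belongs} to the class $D(v)$. Every class has a vertex at every time $t$, because the sets $R(t,\xi)$ cover $M$.

\begin{lemma}\label{l.closing}
For every $\epsilon>0$ there is a measurable function $c$ on $\Omega$, with countably many values, such that for almost every $\omega$ and all sufficiently large $n$,
\[
c(\sigma^n\omega)=c(\omega)\quad\Longrightarrow\quad\htop(f^n_\omega)\ge n\big(h(m|\PP)-\epsilon\big).
\]
\end{lemma}

\begin{proof}
Write $h=h(m|\PP)$. By (P3), there is $\rho>0$ with $e_{3\rho}>h-\epsilon/2$ almost everywhere. We use the coding of Lemma~\ref{l.coding} for this $\rho$, and fix an enumeration of $\Xi$.

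For each class, take the first $\xi$ such that $(0,\xi)$ belongs to it. These $q$ frames form a set $I(\omega)$. Let $L(\omega)$ be the least $L\ge1$ such that
\[
m_\omega\big(D_L(0,\xi)\big)\ge\frac2{3q}\quad\text{and}\quad m_\omega\big(U_{-L}(0,\xi)\big)\ge\frac2{3q}\qquad\text{for all }\xi\in I(\omega).
\]
It is finite by Lemma~\ref{l.classes}. We define $c(\omega)=(I(\omega),L(\omega))$.

Suppose that $c(\sigma^n\omega)=c(\omega)=(I,L)$ with $n>2L$. In the graph of $\omega$, each class has exactly one vertex $(0,\xi)$ with $\xi\in I$, and exactly one vertex $(n,\xi')$ with $\xi'\in I$. So $\pi(\xi)=\xi'$ defines a permutation of $I$. The set
\[
E_\xi=D_L(0,\xi)\cap U_{n-L}(n,\pi(\xi))
\]
is the intersection of two subsets of one class, each of measure at least $2/(3q)$. Thus $m_\omega(E_\xi)\ge1/(3q)$. For each $x\in E_\xi$ there is a path $\Gamma(x)$ from $(0,\xi)$ to $(n,\pi(\xi))$ that passes through $v_t(x)$ for all $L\le t\le n-L$.

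Consider the pseudo-distance $d'(x,y)=d^{\sigma^L\omega}_{n-2L}(f^L_\omega x,f^L_\omega y)$. Let $G_n$ be the set of $x$ whose $d'$-ball of radius $3\rho$ has $m_\omega$-measure at most $e^{-n(h-\epsilon/2)}$. The integer $L=L(\omega)$ does not depend on $n$, so $m_\omega(G_n)\to1$ by the choice of $\rho$. Let $X_\xi$ be a maximal subset of $E_\xi\cap G_n$ with mutual $d'$-distances at least $3\rho$. The balls of radius $3\rho$ around its points cover $E_\xi\cap G_n$. Hence, for large $n$,
\[
\#X_\xi\ge\frac1{4q}\,e^{n(h-\epsilon/2)}\ge e^{n(h-\epsilon)}.
\]

Let $w=(\omega_0,\dots,\omega_{n-1})$ and fix $\xi\in I$. Choose arbitrary points $x_k\in X_{\pi^k(\xi)}$ for $k\in\ZZ$. The path $\Gamma(x_k)$ ends with the frame with which $\Gamma(x_{k+1})$ begins. So these paths concatenate to a chain of frames over the periodic sequence $\bar w$. By Lemmas~\ref{l.shadow} and~\ref{l.coding}, there is an orbit $(y_t)$ of $\bar w$ with
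\[
\dist\big(y_{kn+t},f^t_\omega(x_k)\big)<\rho\qquad\text{for all }k\in\ZZ\text{ and }L\le t\le n-L.
\]
Two choices that differ at some $k\in[0,N)$ give orbits that are more than $\rho$ apart at some time in $[0,Nn)$. Therefore $s_{Nn}(\bar w,\rho)\ge e^{Nn(h-\epsilon)}$ for all $N$. It follows that $\htop(f^n_\omega)=n\,h(\bar w)\ge n(h-\epsilon)$.
\end{proof}

\begin{corollary}\label{c.closing}
Let $M$ be a surface, let $\PP$ be ergodic and let $\epsilon>0$. There is a measurable function $c$ with countably many values such that, for almost every $\omega$, we have $\htop(f^n_\omega)\ge n(h(\PP)-\epsilon)$ for all large $n$ with $c(\sigma^n\omega)=c(\omega)$.
\end{corollary}

\begin{proof}
We may assume that $h(\PP)>\epsilon$. By (P1) there is a lift with $h(m|\PP)>h(\PP)-\epsilon/2$, and it is hyperbolic by (P2). Apply Lemma~\ref{l.closing} with $\epsilon/2$.
\end{proof}

We call the integers $n$ with $c(\sigma^n\omega)=c(\omega)$ the \emph{closing times} of $\omega$.

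\section{Proof of Theorem~\ref{t.main}}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $\mathcal N_j(\omega)$ be the set of closing times given by Corollary~\ref{c.closing} for $\epsilon=1/j$. By Birkhoff's theorem, for almost every $\omega$ each $\mathcal N_j(\omega)$ has a density, and this density is positive. So there are integers $t_j$, with $t_{j+1}>t_j$, such that:
\begin{itemize}
\item $\mathcal N_j(\omega)$ meets $[t,(1+1/j)t]$ for every $t\ge t_j$;
\item $\htop(f^n_\omega)\ge n(h(\PP)-1/j)$ for every $n\ge t_j$ in $\mathcal N_j(\omega)$.
\end{itemize}
Let $(n_k)$ enumerate $\bigcup_j\big(\mathcal N_j(\omega)\cap[t_j,2t_{j+1}]\big)$. This set meets $[t,(1+1/j)t]$ whenever $t_j\le t<t_{j+1}$, so it is nonlacunary. For each $j$, all but finitely many of its elements come from indices larger than $j$. This gives the lower bound in (a). For $r=\infty$, the equalities follow from \eqref{e.limsup}.

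By (P1) and part (a),
\[
\hat h(\FF)=\sup_\PP h(\PP)\le\sup_w\frac{\htop(f_w)}{|w|}=\sup_wh(\bar w)\le\hat h(\FF).
\]
This proves (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.cont}]
Topological entropy is lower semicontinuous on $\Diff^\infty(S)$ \cite{Ka,KM}. So $h_N(\FF)=\sup_{|w|\le N}\htop(f_w)/|w|$ is lower semicontinuous in $\FF$, and by Theorem~\ref{t.main}(b) so is $\hat h=\sup_Nh_N$.

Given $\FF$ and $\epsilon>0$, take $b_n$ from Lemma~\ref{l.yomdin}. Choose $n$ with $\frac1n\log\max_{\FF^\ZZ}b_n\le\hat h(\FF)+\epsilon$. The function $b_n$ is upper semicontinuous and takes integer values, so the same bound holds for its maximum over $(\FF')^\ZZ$ when $\FF'$ is close to $\FF$. By \eqref{e.upper}, $\hat h(\FF')\le\hat h(\FF)+2\epsilon$. Thus $\hat h$ is continuous.

The sets $\{\hat h-h_N<\epsilon\}$ are open, increase with $N$, and cover the compact space of nonempty compact subsets of $\cK$. Hence one of them is the whole space.
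\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.group}]
Let $\FF$ be the generating set, including the inverses in the case of a group. Theorem~\ref{t.main}(b) gives $\hat h(\FF)=0$. So $\max b_n$ grows subexponentially, and we apply \eqref{e.length}.
\end{proof}

\section{Proof of Theorem~\ref{t.lln}}

For a typical long word, we will choose the letters just before it and just after it so that its length becomes a closing time. Independence allows us to do this without changing the law of the word.

\begin{proof}[Proof of Theorem~\ref{t.lln}]
Let $\FF$ be the support of $\nu$. The variables $\frac1n\htop(f^n_\omega)$ are uniformly bounded, and by \eqref{e.limsup} their upper limit is almost surely at most $h(\PP)$. Fix $\epsilon>0$ and put
\[
F_n=\{\omega:\ \htop(f^n_\omega)<n(h(\PP)-\epsilon)\}.
\]
It suffices to prove that $\PP(F_n)\to0$, and that $\{n:\omega\in F_n\}$ almost surely has density zero. A diagonal argument over $\epsilon=1/j$ then gives the set of density one.

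Let $\cA_n$ be the $\sigma$-algebra generated by $\omega_0,\dots,\omega_{n-1}$, so that $F_n\in\cA_n$. We will use Hunt's lemma \cite{Du}: if uniformly bounded variables $g_n$ tend to $0$ almost surely, then so do their conditional expectations along an increasing filtration. Take $c$ from Corollary~\ref{c.closing} and put $B_n=F_n\cap\{c\circ\sigma^n=c\}$. Then $\one_{B_n}\to0$ almost surely.

Let $\eta>0$. There are a finite Borel partition of $\FF$, an integer $L$, and a function $c'$ depending only on the cells that contain $\omega_{-L},\dots,\omega_{L-1}$, such that $E=\{c\ne c'\}$ has probability less than $\eta$. Let $a$ range over the cylinders of positive probability obtained by prescribing these $2L$ cells. Write $a=a^-\cap a^+$, where $a^-$ involves the coordinates in $[-L,0)$ and $a^+$ those in $[0,L)$. For $n\ge L$ define
\[
W_n=\sum_a\frac{\one_a\cdot(\one_a\circ\sigma^n)}{\PP(a)}.
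\]
These functions are bounded uniformly in $n$. The factors $\one_{a^+}$ and $\one_{a^-}\circ\sigma^n$ are $\cA_n$-measurable. The factors $\one_{a^-}$ and $\one_{a^+}\circ\sigma^n$, together with $\cA_n$, are mutually independent. Hence
\[
\EE[W_n|\cA_n]=\sum_a\one_{a^+}\cdot(\one_{a^-}\circ\sigma^n)=1.
\]
Wherever $W_n>0$ we have $c'\circ\sigma^n=c'$. Therefore $W_n\one_{F_n}\le W_n(\one_{B_n}+\one_E+\one_E\circ\sigma^n)$. Conditioning on $\cA_n$, we get
\begin{equation}\label{e.XYZ}
\one_{F_n}\le X_n+Y_n+Z_n,
\end{equation}
where $X_n$, $Y_n$, $Z_n$ are the conditional expectations of $W_n\one_{B_n}$, $W_n\one_E$ and $W_n(\one_E\circ\sigma^n)$.

By Hunt's lemma, $X_n\to0$ almost surely and in $L^1$. Since $\PP$ is mixing,
\[
\EE Y_n=\sum_a\frac{\PP(E\cap a\cap\sigma^{-n}a)}{\PP(a)}\to\PP(E),\qquad
\EE Z_n=\sum_a\frac{\PP(a\cap\sigma^{-n}(E\cap a))}{\PP(a)}\to\PP(E).
\]
So $\limsup\PP(F_n)\le2\eta$. As $\eta$ is arbitrary, $\PP(F_n)\to0$.

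It remains to compute the time averages of $Y_n$ and $Z_n$. We have
\[
Y_n=\sum_a\frac{\one_{a^-}\circ\sigma^n}{\PP(a)}\;\EE\big[\one_{E\cap a}\cdot(\one_{a^+}\circ\sigma^n)\,\big|\,\cA_n\big].
\]
Put $u_n=\PP(E\cap a|\cA_n)$. In the last expectation we may replace $\one_{E\cap a}$ by $u_{n+L}$. That expectation therefore differs from $\PP(a^+)u_n$ by at most $\EE[\,|u_{n+L}-u_n|\,|\cA_n]$. By martingale convergence and Hunt's lemma, it tends almost surely to $\PP(a^+)\PP(E\cap a|\cA_\infty)$. Birkhoff's theorem now shows that the averages of $Y_n$ converge almost surely to $Y=\PP(E|\cA_\infty)$.

Next, let $\cA'_n$ be generated by $\omega_{-n},\dots,\omega_{-1}$. Then
\[
Z_n=\sum_a\frac{\one_{a^+}}{\PP(a)}\,\psi_{a,n}\circ\sigma^n,\qquad
\psi_{a,n}=\EE\big[\one_{E\cap a}\cdot(\one_{a^-}\circ\sigma^{-n})\,\big|\,\cA'_n\big].
\]
The argument just given, with time reversed, shows that $\psi_{a,n}\to\PP(a^-)\PP(E\cap a|\cA'_\infty)$ almost surely. Maker's theorem \cite{Ma} states that if uniformly bounded functions $\psi_n$ converge almost surely to $\psi$, then the averages of $\psi_n\circ\sigma^n$ converge almost surely to $\EE\psi$. So the averages of $Z_n$ converge to $Z=\sum_a\one_{a^+}\PP(E\cap a)/\PP(a^+)$.

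By \eqref{e.XYZ}, the upper density of $\{n:\omega\in F_n\}$ is almost surely at most $Y+Z$. Its expectation is thus at most $\EE Y+\EE Z=2\PP(E)<2\eta$. Letting $\eta\to0$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{t.strong}}

In our example, orbits produce entropy in a square $Q$ and occasionally leave it for a cycle of two saddles. Each turn around the cycle multiplies the waiting time by a fixed factor, as in Bowen's heteroclinic attractor \cite{Ta}. Long stays in the cycle are rare. However, infinitely often a word ends during such a stay, and its own first letters then prolong the stay far beyond the length of the word.

\begin{proof}[Proof of Theorem~\ref{t.strong}]
\emph{Step 1: the maps.} Let $J=[2/3,1]$. In an open disc of $S$ fix three disjoint closed rectangles $Q$, $Z_1$, $Z_2$. Give them coordinates $(u,v)$ in which $Q=J\times J$ and $Z_i=[0,1]^2$. The coordinates are positively oriented on $Q$ and $Z_1$, and negatively oriented on $Z_2$.

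Fix a closed interval $J_0$ in the interior of $J$, and let $Q_0=J_0\times J_0\subset Q$. Let $g$ be a Smale horseshoe diffeomorphism supported in the interior of $Q$. Thus there are two disjoint closed vertical strips of $Q_0$ such that $g$ maps each horizontal segment crossing one of them onto a horizontal segment crossing $Q_0$.

Let $A\ge5$ be an integer, and put $\Lambda=A^2$ and $p=A^{-3}=\Lambda^{-3/2}$. Inside $Z_i$ consider the rectangles $Z'_i=[0,1/2]\times[0,1]$ and $X_i=J\times[0,2^{-A}]$. Let $\beta$ and $\beta'$ be increasing affine maps from $J$ and $[0,2^{-A}]$ onto disjoint subintervals of $J_0$. Define $\varphi_0$ and $\varphi_1$ by the following table.
\[
\begin{array}{c|c|c}
(u,v)\text{ in}&\varphi_0(u,v)&\varphi_1(u,v)\\ \hline
Z'_i&(2u,2^{-A}v)\in Z_i&(2u,2^{-A}v)\in Z_i\\
X_2&(v,u)\in Z_1&(v,u)\in Z_1\\
X_1&(u,\beta'(v))\in Q&(v,u)\in Z_2\\
Q&(u,\beta(v))\in Q&(u/2,v)\in Z_1
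\end{array}
\]
Each column is an orientation-preserving embedding of five disjoint closed rectangles, with disjoint images. By the disc theorem \cite{Pa}, it extends to a diffeomorphism of $S$ supported in our disc. Let $C_A\ge1$ bound the derivatives of the two extensions. For an integer $K\ge1$, put
\[
f_0=\varphi_0\circ g^K,\qquad f_1=\varphi_1,\qquad\nu=(1-p)\delta_{f_0}+p\,\delta_{f_1}.
\]

\emph{Step 2: the automaton.} Call \emph{states} the square $Q$ and the rectangles
\[
W^i_{a,b}=2^{-a}J\times2^{-Ab}J\subset Z_i,\qquad a,b\ge0,\quad a+b\ge1.
\]
Each of $f_0,f_1$ maps every state into a state. Both maps send $W^i_{a,b}$ onto $W^i_{a-1,b+1}$ if $a\ge1$, and send $W^2_{0,b}$ onto $W^1_{Ab,0}$. The map $f_0$ sends $Q$ and $W^1_{0,b}$ into $Q$. The map $f_1$ sends them onto $W^1_{1,0}$ and $W^2_{Ab,0}$ respectively.

Put $S_0=Q$ and $S_j=W^1_{0,\Lambda^{j-1}}$ for $j\ge1$. An orbit that starts in $Q$ obeys the following rule. At $S_j$, the letter $f_0$ leads to $Q$ in one step. The letter $f_1$ leads to $S_{j+1}$ in $T_j$ steps, whatever the intermediate letters are, and without meeting $Q$ on the way. Here
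\[
T_0=2,\qquad T_j=2+A^{2j-1}+A^{2j}\quad(j\ge1),\qquad\text{so that}\quad\Lambda^j\le T_j\le2\Lambda^j.
\]
A point $(u,v)\in Q$ that leaves by $f_1$ reaches $S_j$ at the point $(u,2^{-A\Lambda^{j-1}}v)$. So it returns to $Q$ with the same coordinate $u$, and with second coordinate in $J_0$.

Let $(\mathsf s_t)_{t\ge0}$ be the sequence of states driven by $\omega$, starting from $\mathsf s_0=Q$. Its excursions, that is, its pieces between consecutive visits to $Q$, are independent and identically distributed. Their mean length is
\[
\bar\tau=1+\sum_{j\ge0}p^{j+1}T_j\le1+\frac{2p}{1-p\Lambda}\le1+3A^{-3}.
\]
Almost surely, the times $t$ with $\mathsf s_t\ne Q$ have density $1-1/\bar\tau<1/\Lambda$. The times with $\mathsf s_t=Q$ and $\omega_t=f_0$ have density $(1-p)/\bar\tau>1/2$.

\emph{Step 3: the entropy of $\PP$.} Start with a horizontal segment crossing $Q_0$. Suppose that such a segment is present at a time $t$ with $\mathsf s_t=Q$. If $\omega_t=f_1$, it returns at the end of the excursion as another such segment. If $\omega_t=f_0$, it contains $2^K$ subsegments that are each mapped onto such a segment. These subsegments lie in $2^K$ fixed disjoint closed strips, so their mutual distances are bounded below by a constant depending only on $g$ and $K$. Counting the resulting separated orbits, we get
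\begin{equation}\label{e.lower}
h(\PP)\ge\frac K2\log2.
\end{equation}

\emph{Step 4: the bad times.} For an integer $l\ge1$ put $j=5l$, $k=3l$ and $N=\Lambda^{8l-1}$. Let $t_1=0$ and $t_i=T_{j+1}+\dots+T_{j+i-1}$ for $2\le i\le k$. Consider the following two events.
\begin{enumerate}
\item[(i)] There is an integer $0\le a<\Lambda^j$ such that $\omega_{a+t_i}=f_1$ for all $1\le i\le k$.
\item[(ii)] One of the excursions numbered $4N+1,\dots,5N$ reaches $S_{j+1}$.
\end{enumerate}
Distinct values of $a$ involve disjoint sets of letters, because $t_{i+1}-t_i>\Lambda^j$. So (i) fails with probability at most $\exp(-\Lambda^jp^k)=\exp(-\Lambda^{l/2})$. Similarly, (ii) fails with probability at most $\exp(-Np^{j+1})=\exp(-\Lambda^{(l-5)/2})$. By the Borel--Cantelli lemma, almost surely both events occur for all large $l$. By the law of large numbers, the excursion in (ii) then takes place within the time interval $[4N,6N]$.

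Let $n$ be the time $a$ steps before this excursion reaches $S_{j+1}$. Since $a<T_j$, we have $4N\le n\le6N$, and from the state $\mathsf s_n$ any $a$ letters lead to $S_{j+1}$. Let $w=(\omega_0,\dots,\omega_{n-1})$. Start from the state $\mathsf s_n$ and read the periodic sequence $\bar w$ from its beginning. We have
\[
a+t_k\le2\sum_{i\le8l-1}\Lambda^i\le3N<n,
\]
so the letters in (i) all belong to $w$. We therefore read $f_1$ successively at $S_{j+1},\dots,S_{j+k}$. Since $T_{j+k}\ge\Lambda^{8l}\ge\Lambda n/6$, we stay outside $Q$ throughout the time interval $[0,\Lambda n/6)$.

\emph{Step 5: the entropy at the bad times.} For large $l$, at most $n/\Lambda$ times $t\in[0,n)$ have $\mathsf s_t\ne Q$. Take any orbit of $\bar w$ in $S$, and cut time into the blocks $[in,(i+1)n)$. Call such a block \emph{synchronized} if the orbit lies in $Q$ at some time $in+t$ with $0\le t<n$ and $\mathsf s_t=Q$.

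A block that is not synchronized contains at most $n/\Lambda$ visits to $Q$. At the end of a synchronized block the orbit lies in the state $\mathsf s_n$. By Step 4, it then avoids $Q$ during the next $\lfloor\Lambda/6\rfloor$ blocks. So the synchronized blocks have upper density at most $6/\Lambda$. Consequently \emph{every} orbit of $\bar w$ visits $Q$ with upper frequency at most $7/\Lambda$.

The derivatives of $f_0$ and $f_1$ are bounded by $C_A\|Dg\|^K$ on $Q$, and by $C_A$ elsewhere. This bounds the top Lyapunov exponent of every $f_w$-invariant measure. By (P2) and the variational principle,
\[
\frac1n\htop(f^n_\omega)\le\log C_A+\frac{7K}{\Lambda}\log\|Dg\|.
\]
The map $g$ does not depend on $A$, and $C_A$ does not depend on $K$. Choose $A$ so that $7\Lambda^{-1}\log\|Dg\|\le\frac18\log2$, and then $K$ so that $\log C_A\le\frac K8\log2$. By \eqref{e.lower}, we get $\frac1n\htop(f^n_\omega)\le\frac K4\log2\le\frac12h(\PP)$ for infinitely many $n$.
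\end{proof}

\section{Proof of Theorem~\ref{t.exp}}

As in \cite{Hu}, we drive a flow by a function whose Birkhoff sums are bounded along every periodic word, while some aperiodic word keeps the function positive. Hurtado uses a free subgroup of $\mathrm{SU}(2)$ as the base. For a cocycle over the full shift, it is enough to use a semigroup of circle rotations that does not contain the identity.

\begin{proof}[Proof of Theorem~\ref{t.exp}]
Take an embedded annulus $\RR/\ZZ\times[-1,1]$ with coordinates $(y,x)$. Let $\phi^t$ be the flow of a vector field supported in $(-1/2,1/2)$ and equal to $x\,\partial_x$ near $0$. Let $b$ be a smooth function equal to $1$ on $[-1/2,1/2]$ and to $0$ near $\pm1$. With $\alpha_0=\sqrt2/20$ and $\alpha_1=-\sqrt3/20$, put
\[
f_i(y,x)=\big(y+\alpha_ib(x),\ \phi^{\cos2\pi y}(x)\big),
\]
and extend by the identity outside the annulus.

For a nonempty word $w$, let $\alpha_w$ be the sum of the corresponding $\alpha_i$. This number is irrational. For some complex number $z_w$ we have
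\[
f_w(y,x)=\big(y+\alpha_wb(x),\ \phi^{\operatorname{Re}(z_we^{2\pi iy})}(x)\big).
\]
Put $u(y)=\operatorname{Re}\big(z_we^{2\pi iy}/(e^{2\pi i\alpha_w}-1)\big)$, so that $u(y+\alpha_w)-u(y)=\operatorname{Re}(z_we^{2\pi iy})$. The diffeomorphism $H(y,x)=(y,\phi^{u(y)}(x))$ then satisfies
\[
H^{-1}\circ f_w\circ H(y,x)=(y+\alpha_wb(x),\,x).
\]
The derivatives of the iterates of this twist grow at most linearly. So all exponents over periodic sequences vanish. On the sphere or the torus we may instead take a rotationally symmetric annulus, put $b\equiv1$, and extend $f_i$ by the rotation of angle $\alpha_i$. Then $f_w$ is conjugate to a rotation.

Now start at $(y,x)=(0,0)$, and at each step apply $f_0$ if $y\le0$ and $f_1$ if $y>0$. The orbit stays in $[-1/10,1/10]\times\{0\}$. On this set the derivative of either map is diagonal, with entries $1$ and $e^{\cos2\pi y}>e^{1/2}$. The limit set of the corresponding forward orbit of $T$ is compact and invariant. Every ergodic measure on it has an exponent larger than $1/2$.
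\end{proof}

We end with two examples that delimit Theorems~\ref{t.main} and~\ref{t.lln}.

\begin{remark}\label{r.dim3}
Theorem~\ref{t.main} fails in dimension three. View the circle as $\RR\cup\{\infty\}$. Let $(g_t)$ be a smooth path in $\Diff^\infty(S)$, equal to the identity for $|t|\ge3$ and to a map $g$ of positive entropy for $|t|\le2$. On $S^1\times S$ put
\[
f_0(t,x)=(t+1,g_t(x)),\qquad f_1(t,x)=(t-\sqrt2,g_t(x)).
\]
Every nonempty word translates $t$ by a nonzero amount. Its nonwandering set is thus $\{\infty\}\times S$, where it is the identity, and so it has zero entropy. On the other hand, starting at $t=0$ and applying $f_0$ exactly when $t\le0$ keeps $t$ in $[-2,2]$. Hence $\hat h(\{f_0,f_1\})\ge\htop(g)>0$.
\end{remark}

\begin{remark}\label{r.ergodic}
Theorem~\ref{t.lln} does not extend to all ergodic $\PP$, for the same reason as in the linear case \cite{AB,AS}. On the torus, let
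\[
g=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad R=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Since $RgR^{-1}=g^{-1}$, all the maps $R^{\pm1}g^k$ have finite order. Let $\PP$ be carried by the orbit of the periodic sequence $g,R,R^{-1},g,R,R^{-1},\dots$. Then $h(\PP)=\htop(g)/3>0$. Yet for each of the three sequences in this orbit, $\htop(f^n_\omega)=0$ on an entire residue class of $n$ modulo $3$.
\end{remark}

\end{document}
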